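# The critical window for Mantel's theorem in random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_5$ be the generalised triangle. The threshold for every maximum $F_5$-free subgraph of the random 3-graph $G^3(n,p)$ to be tripartite was known up to a constant factor. We show that it is sharp and equals $\sqrt{18\log n}/n$. We also locate the critical window and find the limiting probability inside it. The property that *some* maximum $F_5$-free subgraph is tripartite has a different, earlier window. There, the gap between the largest $F_5$-free subgraph and the largest tripartite subgraph is asymptotically Poisson.

## 1. Introduction

Let $F_5$ be the 3-graph with edges $abc, ade, bde$, and let $G=G^3(n,p)$. Write $\mathrm{ex}(G)$ and $t(G)$ for the largest number of edges in an $F_5$-free subgraph and in a tripartite subgraph of $G$, respectively. Tripartite 3-graphs are $F_5$-free, so $\mathrm{ex}(G)\ge t(G)$. Call an $F_5$-free subgraph *extremal* if it has $\mathrm{ex}(G)$ edges. Logarithms are natural, and "whp" means with probability tending to 1.

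### Previous results

Frankl and Füredi [6] proved that the extremal subgraphs of a large complete 3-graph are tripartite. Balogh, Butterfield, Hu and Lenz [2] proved that whp every extremal subgraph of $G$ is tripartite if $p>K\log n/n$. They also showed that this fails for $p=0.1\sqrt{\log n}/n$. The best previous result is due to Araujo, Balogh and Luo [1]: it suffices that $p>C\sqrt{\log n}/n$ for a large constant $C$.

For triangles in random graphs, the order of the threshold was found by DeMarco and Kahn [4]. Hoshen and Samotij [8] and Hoshen, Samotij and Zhukovskii [9] found the threshold up to a factor $1+o(1)$ for all nonbipartite, edge-critical, strictly 2-balanced graphs. Hoshen [7] recently did the same for the Fano plane. These theorems do not cover $F_5$, and they do not identify a critical window.

### New results

Throughout, put
$$\lambda=\frac{pn}{3},\qquad \mu=\frac{n^2\lambda}{3}\,e^{-\lambda^2-2\lambda}.$$

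**Theorem 1.** *Let $400/n^2\le p=p(n)\le 1$. Then:*

(a) $\mathbb P(\text{every extremal subgraph of }G\text{ is tripartite})=\exp\big(-(\lambda+1)^2\mu\big)+o(1)$.

(b) $\mathbb P(\text{some extremal subgraph of }G\text{ is tripartite})=\exp(-\mu)+o(1)$.

(c) *If $\mu\to m<\infty$, then $\mathrm{ex}(G)-t(G)$ converges in distribution to a Poisson variable with mean $m$.*

Since $\mu=\frac13n^2\lambda e^{1-(\lambda+1)^2}$, substitution gives the following.

**Corollary 2.** *Fix $\varepsilon>0$ and $x\in\mathbb R$.*

(i) *If $p\ge(1+\varepsilon)\sqrt{18\log n}/n$, then whp every extremal subgraph is tripartite. If $400/n^2\le p\le(1-\varepsilon)\sqrt{18\log n}/n$, then whp none is.*

(ii) *If*
$$p=\frac3n\Big(\sqrt{2\log n+\tfrac32\log\log n+x}-1\Big),$$
*then the probability that every extremal subgraph is tripartite tends to $\exp\big(-\frac{2\sqrt2}{3}e^{1-x}\big)$.*

(iii) *If*
$$p=\frac3n\Big(\sqrt{2\log n+\tfrac12\log\log n+x}-1\Big),$$
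*then $\mathrm{ex}(G)-t(G)$ is asymptotically Poisson with mean $\frac{\sqrt2}{3}e^{1-x}$.*

Between the two windows, $G$ whp has both tripartite and non-tripartite extremal subgraphs.

The constant differs from the one suggested by analogy with [7, 8, 9]. Adding a non-crossing edge to the crossing edges of a fixed balanced tripartition creates about $3\lambda^2$ copies of $F_5$ on average, which would suggest $\sqrt6$ in place of $\sqrt{18}$. However, $F_5$ is not strictly 3-balanced, and these copies can cluster. For an edge meeting exactly two parts, the probability of creating no copy is about $e^{-\lambda^2-2\lambda}$.

### Methods and credit

The main new tool is a *penalised* maximum cut (Section 3). It gives the sharp constant by a short argument. The proof also uses several earlier ideas.

- Applying a correlation inequality to a canonical maximum cut goes back to Brightwell, Panagiotou and Steger [3].
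- Trading the deficit of a cut against disjoint conflicts on a subgraph of controlled degree follows [4, 5, 8].
- Our treatment of high-degree vertices follows the scheme of [2].
- Cores of maximum cuts were introduced in [5]. Their existence and their use in resampling arguments were developed in [9], and in [7] for bipartitions of 3-graphs. We prove the version we need.

Apart from textbook tools, the only result used without proof is Theorem 3 below. In particular, we do not use the main theorems of [1, 2].

## 2. Notation and tools

Hypergraphs have vertex set $V=[n]$ and are identified with their edge sets. We assume that $n$ is large. Put $N(yz)=\{x:xyz\in G\}$. The size of this set is the *codegree* of $yz$.

A *cut* is an ordered partition $\Pi=(A_1,A_2,A_3)$ of $V$. A pair is *internal* if it lies in one part, and *split* otherwise. A triple is *crossing* if it meets all three parts. Let $K(\Pi)$ be the set of crossing triples, and put $F[\Pi]=F\cap K(\Pi)$ for any 3-graph $F$.

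The *deficit* of $\Pi$ is $\mathrm{def}(\Pi)=t(G)-|G[\Pi]|$. Cuts of deficit zero are *maximum*. Fix a linear order on all cuts, and let $\Pi_0$ be the first maximum cut of $G$.

A *cherry on $uv$* is a pair of triples $\{uyz,vyz\}$, and $yz$ is its *hinge*. Distinct cherries on the same pair are edge-disjoint. A copy of $F_5$ consists of a cherry on some pair $uv$ and an edge $uvw$ with $w$ outside the hinge.

Fix $\gamma=10^{-4}$ and $\eta=10^{-14}$. A cut is *balanced* if each part has at least $(1-\gamma)n/3$ vertices.

We use the inequalities of Chernoff, Harris and Janson, and the method of moments; see [10]. In particular, if $Z$ is a sum of independent indicators, then for $j>0$ and $0<x\le1$,
$$\mathbb P(Z\ge j)\le (e\,\mathbb EZ/j)^j, \tag{1}$$
$$\mathbb P(Z\le j)\le x^{-j}e^{-(1-x)\mathbb EZ}. \tag{2}$$

The next result is Samotij's sparse version [12] of a stability theorem of Keevash and Mubayi [11]. We state it as in [2, Theorem 3].

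**Theorem 3.** *For every $\delta>0$ there are $K,\varepsilon>0$ such that the following holds whp for $p\ge K/n$. Every $F_5$-free $H\subseteq G$ with $|H|\ge(2/9-\varepsilon)p\binom n3$ has a cut $\Pi$ with $|H\setminus K(\Pi)|\le\delta pn^3$.*

**Lemma 4.** *If $p\ge400/n^2$, then with probability at least $1-e^{-n}$ every cut satisfies*
$$\Big||G[\Pi]|-p|A_1||A_2||A_3|\Big|\le2n^2\sqrt p
\quad\text{and}\quad
\Big(|A_i|-\frac n3\Big)^2=O\Big(\frac n{\sqrt p}+\frac{\mathrm{def}(\Pi)}{pn}\Big).$$

*Proof.* The mean of $|G[\Pi]|$ is at most $pn^3/27$, and $2n^2\sqrt p\le pn^3/10$. By Chernoff's inequality, the first bound fails for a given cut with probability at most $2e^{-18n}$. There are $3^n$ cuts.

If $|A_i|=n/3+x$, then
$$|A_1||A_2||A_3|\le(n/3+x)(n/3-x/2)^2\le n^3/27-nx^2/12.$$
Comparing $\Pi$ with an equipartition gives the second bound. ∎

## 3. A penalised maximum cut

For a graph $Q$ on $V$, a *$Q$-cherry* is a cherry on an edge of $Q$. Let $\nu_Q(\Pi)$ be the largest number of pairwise edge-disjoint $Q$-cherries in $G[\Pi]$.

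**Lemma 5.** *Fix a graph $Q$ and a nonempty family $\mathcal C$ of cuts in which all edges of $Q$ are internal. Let $\Pi^*$ be the first cut in $\mathcal C$ that maximises the score*
$$|G[\Pi]|-\nu_Q(\Pi).$$
*For each $\Pi\in\mathcal C$, let $\mathcal D_\Pi$ be a decreasing event determined by $G[\Pi]$. Then*
$$\mathbb P(\mathcal D_{\Pi^*})\le\max_{\Pi\in\mathcal C}\mathbb P(\mathcal D_\Pi).$$

*Proof.* Form an auxiliary graph on $\binom V3$ whose edges are the $Q$-cherries. If $uv$ is internal, then $uyz$ is crossing exactly when $vyz$ is. So for every $\Pi\in\mathcal C$, the set $K(\Pi)$ is a union of components of the auxiliary graph.

For a component $C$, let $g_C$ be $|G\cap C|$ minus the matching number of the auxiliary graph induced on $G\cap C$. The score of $\Pi$ equals $\sum_{C\subseteq K(\Pi)}g_C$.

Add to $G$ a triple of $K(\Pi)$, lying in a component $C$. This increases $g_C$ by some $\delta\in\{0,1\}$ and changes no other term. The score of $\Pi$ increases by $\delta$, and every other score increases by $0$ or $\delta$. Hence the event $\{\Pi^*=\Pi\}$ is increasing in $G[\Pi]$.

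Conditioning on $G\setminus K(\Pi)$ and applying Harris's inequality gives
$$\mathbb P(\Pi^*=\Pi,\ \mathcal D_\Pi)\le\mathbb P(\Pi^*=\Pi)\,\mathbb P(\mathcal D_\Pi).$$
Now sum over $\Pi$. ∎

For the rest of this section and in Section 4, assume $\lambda^2\ge1.999\log n$. Put
$$s=\max\{1,\lfloor\gamma/p\rfloor\},\qquad
q_0=\begin{cases}n^{0.01}&\text{if }\lambda^2<3\log n,\\ 0&\text{otherwise.}\end{cases}$$
Note that $s=o(n)$ and $n/s\le6\lambda/\gamma$.

**Lemma 6.** *Whp the following holds. For every graph $Q$ with maximum degree at most $s$ and $|Q|>q_0$, and every balanced cut $\Pi$ in which all edges of $Q$ are internal,*
$$\mathrm{def}(\Pi)+\nu_Q(\Pi)\ge\eta\lambda^2|Q|.$$

*Proof.* Fix $Q$ with $q$ edges. Let $\mathcal C$ be the family of balanced cuts in which all its edges are internal, and assume $\mathcal C\ne\emptyset$. By the definition of $\Pi^*$, every $\Pi\in\mathcal C$ satisfies
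$$\mathrm{def}(\Pi)+\nu_Q(\Pi)\ge\mathrm{def}(\Pi^*)+\nu_Q(\Pi^*)\ge\nu_Q(\Pi^*).$$
By Lemma 5, it therefore suffices to bound $\mathbb P(\nu_Q(\Pi)\le\eta\lambda^2q)$ for a fixed $\Pi\in\mathcal C$.

Put $\bar p=\min\{p,\gamma\}$, $\bar\lambda=\bar pn/3$ and $k=10^{-6}\bar\lambda^2q$. Then $s\bar p\le\gamma$ and $k\ge\eta\lambda^2q$. By monotonicity, it suffices to bound the probability $\theta$ that $\nu_Q(\Pi)\le k$ at density $\bar p$.

If $\nu_Q(\Pi)\le k$, then some set of at most $2k$ edges meets all crossing $Q$-cherries. Delete each edge independently with probability $\gamma$. This shows that, at density $p'=(1-\gamma)\bar p$, the probability of having no crossing $Q$-cherry is at least $\theta\gamma^{2k}$.

At density $p'$, the expected number $m$ of crossing $Q$-cherries is at least $(1-\gamma)^4\bar\lambda^2q$. Each triple lies in at most $3s$ $Q$-cherries. So the expected number of unordered pairs of crossing $Q$-cherries sharing an edge is at most $3sp'm\le3\gamma m$. Janson's inequality gives
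$$\theta\le\gamma^{-2k}e^{-(1-3\gamma)m}\le e^{-(1-8\gamma)\bar\lambda^2q}.$$

If $\lambda^2<3\log n$, then $\theta\le n^{-1.997q}$, and there are at most $(2n^{1.99})^q$ graphs with $q>q_0$ edges. Otherwise $\theta\le n^{-2.99q}$, and there are at most $n^{2q}$ graphs with $q$ edges. In both cases the union bound is $o(1)$. ∎

## 4. Extremal subgraphs are almost tripartite

Given an extremal subgraph $H$ and a cut $\Pi$ maximising $|H[\Pi]|$, put
$$B=H\setminus K(\Pi),\qquad M=G[\Pi]\setminus H.$$
Then
$$0\le\mathrm{ex}(G)-t(G)=|B|-|M|-\mathrm{def}(\Pi). \tag{3}$$

Let $J$ be the graph of internal pairs contained in edges of $B$. For each $uv\in J$, fix a vertex $w(uv)$ that completes $uv$ to an edge of $B$. Since $H$ is $F_5$-free,
$$\text{every cherry on }uv\in J\text{ in }G[\Pi]\text{ whose hinge avoids }w(uv)\text{ contains an edge of }M. \tag{4}$$

**Proposition 7.** *If $\lambda^2\ge1.999\log n$, then whp $|B|\le q_0\lambda^2$ for all such $H$ and $\Pi$. In particular, if $\lambda^2\ge3\log n$, then whp every extremal subgraph is tripartite.*

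Put
$$D=\frac{10\lambda^2}{\log\lambda}=o(\lambda^2),\qquad
\alpha=\frac{\gamma\eta}{3000},\qquad\beta=10^{-3},\qquad\kappa=\frac{\alpha\beta}{100}.$$
Call a pair *heavy* if its codegree exceeds $30\lambda$. For $Y\subseteq V$, call a pair $yz$ disjoint from $Y$ *$Y$-crowded* if $|N(yz)\cap Y|>\kappa\lambda$.

**Lemma 8.** *Whp the following hold.*

(P1) *All codegrees are at most $D$.*

(P2) *Every vertex lies in fewer than $s$ heavy pairs.*

(P3) *Every vertex has degree at most $pn^2$ in $G$, and degree at least $pn^2/10$ in $G[\Pi]$ for every balanced $\Pi$.*

(P4) *Let $x\in V$ and $U\subseteq V\setminus\{x\}$ with $|U|\ge\alpha n$. Let $L$ be a set of at least $\beta pn^2/2$ pairs $yz$, each disjoint from $U$ and with $xyz\in G$. Then $G$ has at least $p|U||L|/2$ edges $uyz$ with $u\in U$ and $yz\in L$.*

(P5) *If $|Y|\le\kappa n/100$, then $G$ has at most $n|Y|$ edges $xyz$ such that $x\in Y$ and $yz$ is $Y$-crowded.*

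*Proof.* (P1) By (1), a given pair fails with probability at most $e^{-(10-o(1))\lambda^2}$.

(P2) If $v$ fails, then some set of $s$ other vertices meets at least $15\lambda s$ edges containing $v$. The mean number of such edges is at most $3\lambda s$. By (1), the failure probability is at most $n(en/s)^s(e/5)^{15\lambda s}=e^{-\Omega(n)}$.

(P3) Each vertex and cut fail with probability $e^{-\Omega(pn^2)}$, and $pn\to\infty$.

(P4) Expose the edges containing $x$, and assume that there are at most $pn^2$ of them. There are at most $2^{n+pn^2}$ choices of $U$ and $L$. The triples $uyz$ are distinct and unexposed, so each choice fails with probability $e^{-\Omega(p^2n^3)}$. This suffices because $pn\to\infty$.

(P5) Fix $Y$ of size $m\ge1$. The variables $Z_{yz}=|N(yz)\cap Y|$, for pairs $yz$ disjoint from $Y$, are independent. For $j>\kappa\lambda$ we have $e^2mp/j\le3e^2m/(\kappa n)\le1/4$. Hence
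$$\mathbb E\exp\big(Z_{yz}\mathbf 1[Z_{yz}>\kappa\lambda]\big)\le1+\sum_{j>\kappa\lambda}(e^2mp/j)^j=1+o(m/n).$$
By Markov's inequality, $Y$ fails with probability at most $e^{-mn/2}$. There are at most $n^m$ sets of size $m$. ∎

*Proof of Proposition 7.* Put $b=|B|$. By Theorem 3 and Lemma 4, whp $b=o(pn^3)$ for all choices of $H$ and $\Pi$. Then $\Pi$ is balanced, by (3) and Lemma 4. Assume the conclusions of Lemmas 6 and 8, and suppose that $b>q_0\lambda^2$.

**Step 1: subgraphs of $J$ with small degree.** We claim that
$$|Q|\le\frac{2b}{\eta\lambda^2}\quad\text{for every }Q\subseteq J\text{ of maximum degree at most }s. \tag{5}$$
This is clear if $|Q|\le q_0$, so suppose $|Q|>q_0$. By (P1), at most $D$ cherries on $uv$ have $w(uv)$ in their hinge. So (4) gives $|M|\ge\nu_Q(\Pi)-D|Q|$. Now (3) and Lemma 6 give $b\ge(\eta\lambda^2-D)|Q|$, which proves (5).

Let $J'\subseteq J$ have maximum degree less than an integer $r\ge s$. By Vizing's theorem, $J'$ is a union of $r$ disjoint matchings. Applying (5) to the union of the $s$ largest gives
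$$|J'|\le\frac rs\cdot\frac{2b}{\eta\lambda^2}\le\frac rn\cdot\frac{12b}{\gamma\eta\lambda}. \tag{6}$$
In particular $|J|=O(b/\lambda)=o(n^2)$. So the set $C$ of vertices with degree more than $\alpha n$ in $J$ has size $o(n)$.

**Step 2: reduction to $C$.** Let $J'$ consist of the pairs of $J$ with both ends in $C$ or both ends outside $C$. Its maximum degree is at most $\alpha n$, so (6) gives $|J'|\le24\alpha b/(\gamma\eta\lambda)$. The non-heavy pairs of $J'$ therefore lie in at most $30\lambda|J'|\le b/4$ edges. By (P1), (P2) and (5), its heavy pairs lie in at most $2bD/(\eta\lambda^2)=o(b)$ edges.

Thus at least $2b/3$ edges of $B$ contain no pair of $J'$. Such an edge cannot lie inside one part. So it has the form $xuw$, where $x\in C$, the vertex $u$ is in the same part as $x$, and $w$ is in another part.

Let $h(x)$ be the degree of $x$ in $H[\Pi]$. Moving $x$ to either of the other two parts does not increase $|H[\Pi]|$. So $x$ lies in at most $2h(x)$ edges of this form, and
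$$b\le3\sum_{x\in C}h(x). \tag{7}$$

Put $C_1=\{x\in C:h(x)\ge\beta pn^2\}$ and $C_2=C\setminus C_1$. By (P3), each vertex of $C_2$ lies in at least $pn^2/20$ edges of $M$. Hence
$$pn^2|C_2|\le60|M|. \tag{8}$$

**Step 3: bounding $C_1$.** Relabel the parts so that $Y=C_1\cap A_1$ has size at least $|C_1|/3$. By (P5), at least half of the vertices $x\in Y$ lie in at most $2n$ edges $xyz$ with $yz$ a $Y$-crowded pair.

Fix such an $x$. Let $L$ be the set of pairs $yz$ that are not $Y$-crowded and satisfy $xyz\in H[\Pi]$. Then $|L|\ge\beta pn^2/2$. By (P4), there are at least $\alpha\beta p^2n^3/4$ edges $uyz\in G$ with $xu\in J$ and $yz\in L$. At most $nD=o(p^2n^3)$ of them contain $w(xu)$. By (4), all the others lie in $M$.

An edge $uyz\in M$ is counted in this way for at most $\kappa\lambda$ vertices $x$, because $yz$ is not $Y$-crowded. Therefore
$$|M|\ge\frac{|Y|}{2}\cdot\frac{\alpha\beta p^2n^3}{5\kappa\lambda}=30pn^2|Y|\ge10pn^2|C_1|.$$
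Together with (7), (8) and (P3), this gives
$$b\le3pn^2|C_1|+3\beta pn^2|C_2|\le0.48|M|.$$
This is impossible, since $b>0$ and $|M|\le b$ by (3). ∎

## 5. Rigidity of nearly maximum cuts

In Sections 5–7, assume that $\lambda$ is bounded away from zero and that $\lambda^2<3\log n$.

For a 3-graph $F$ on $V$, let $\mathcal N_r(F)$ be the set of cuts with deficit at most $r$ in $F$. Call $F$ *$r$-rigid* if there are three sets, each of size at least $n/3-n^{0.9}$, that lie in three different parts of every cut in $\mathcal N_r(F)$.

The maximal such sets are unique. They are the three large classes of the relation "in the same part of every cut in $\mathcal N_r(F)$". We call them, and also their union, the *$r$-core* of $F$. If $F$ is $r$-rigid and $\mathcal N_{r'}(F')\subseteq\mathcal N_r(F)$, then $F'$ is $r'$-rigid, and its $r'$-core contains the $r$-core of $F$ class by class.

**Lemma 9.** *With probability $1-O(n^{-1/40})$, the 3-graph $G$ is $n^{0.1}$-rigid.*

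*Proof.* Put $r=n^{0.1}$. Call $G$ *typical* if all degrees are at most $pn^2$ and all cuts in $\mathcal N_r(G)$ have parts of size $n/3+O(n^{3/4})$. By Lemma 4 and Chernoff's inequality, $G$ is typical with probability $1-e^{-\Omega(n)}$.

Put $L_v(\Pi)=\{yz:vyz\in K(\Pi)\}$. Call $v$ *unstable* if
$$|L_v(\Pi)\,\triangle\,L_v(\Pi')|\ge n^2/10$$
for some maximum cut $\Pi$ and some $\Pi'\in\mathcal N_r(G)$. We first show that
$$\mathbb P(v\text{ is unstable})=O(n^{-1/8}). \tag{9}$$

Obtain $G'$ from $G$ by adding each absent triple containing $v$ independently with probability $\rho=n^{-7/4}$. Put $R=G'\setminus G$ and $p'=p+\rho(1-p)$. We estimate $\mathbb E[t(G')-t(G)]$ in two ways.

*Upper bound.* Let $g(F)$ be the degree of $v$ in $F[\Pi]$, averaged over all maximum cuts $\Pi$ of $F$. By symmetry and Lemma 4,
$$\mathbb Eg(G)=3\,\mathbb Et(G)/n\le pn^2/9+O(n\sqrt p).$$
The likelihood ratio $\ell$ of the law of $G'$ to that of $G$ satisfies
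$$\mathbb E(\ell(G)-1)^2=\Big(1+\frac{(p'-p)^2}{p(1-p)}\Big)^{\binom{n-1}2}-1=O(n^{-1/2}).$$
Also $\mathbb Eg(G)^2=O(p^2n^4)$. By Cauchy–Schwarz, $\mathbb Eg(G')\le(1/9+O(n^{-1/4}))pn^2$.

Every maximum cut $\Pi$ of $G'$ satisfies $t(G')-t(G)\le|R[\Pi]|$. Given $G'$, each of its edges containing $v$ lies in $R$ with probability $(p'-p)/p'\le\rho/p$. Hence
$$\mathbb E[t(G')-t(G)]\le(\rho/p)\,\mathbb Eg(G')\le\rho n^2/9+O(1).$$

*Lower bound.* Condition on a typical $G$. For a maximum cut $\Pi$ and any $\Pi'\in\mathcal N_r(G)$,
$$t(G')-t(G)\ge|R[\Pi]|+\big(|R[\Pi']|-|R[\Pi]|-r\big)_+.$$
Both $|R[\Pi]|$ and $|R[\Pi']|$ have mean $\rho n^2/9+O(1)$.

If $v$ is unstable, choose $\Pi$ and $\Pi'$ witnessing this. Then $|R[\Pi']|-|R[\Pi]|$ is a difference of two independent binomial variables, with mean $O(1)$ and variance $\Theta(n^{1/4})$. Since $r=o(n^{1/8})$, the Berry–Esseen theorem shows that the positive part above has mean $\Omega(n^{1/8})$. As $t(G')\ge t(G)$ always holds,
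$$\mathbb E[t(G')-t(G)]\ge\rho n^2/9-O(1)+\Omega(n^{1/8})\,\mathbb P(v\text{ is unstable}).$$
This proves (9).

By Markov's inequality, with probability $1-O(n^{-1/40})$ the 3-graph $G$ is typical and has at most $n^{0.9}/2$ unstable vertices. For $\Pi\in\mathcal N_r(G)$, the size of $L_u(\Pi)\triangle L_v(\Pi)$ is $0$ if $uv$ is internal and $(2/9+o(1))n^2$ if $uv$ is split. If neither $u$ nor $v$ is unstable, this size differs by less than $n^2/5$ from its value at $\Pi_0$. So all cuts in $\mathcal N_r(G)$ partition the stable vertices in the same way. ∎

## 6. Counting cheap edges

For a cut $\Pi$ and a pair $f$, define
$$\omega_\Pi(f)=\begin{cases}\text{the number of cherries on }f\text{ in }G[\Pi]&\text{if }f\text{ is internal},\\ \text{the number of edges of }G[\Pi]\text{ containing }f&\text{if }f\text{ is split}.\end{cases}$$
A triple $e$ is *bent* if it meets exactly two parts. Its *cost* $c_\Pi(e)$ is the sum of $\omega_\Pi(f)$ over its three pairs $f$. For bent $e$,
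$$\text{some set of at most }c_\Pi(e)\text{ edges of }G[\Pi]\text{ meets every copy of }F_5\text{ in }G[\Pi]\cup\{e\}. \tag{10}$$
Indeed, every such copy uses $e$. If $e$ belongs to the cherry of the copy, then the other edge of that cherry contains a split pair of $e$. Otherwise the cherry lies in $G[\Pi]$ and is on the internal pair of $e$.

For $j\in\{0,1\}$, let $E_j$ be the set of edges of $G$ that are bent for $\Pi_0$ and have cost at most $j$. Put
$$X_j=|E_j|,\qquad\mu_0=\mu,\qquad\mu_1=(\lambda+1)^2\mu.$$
We compute the moments of $X_j$ by resampling $G$ near a small set of vertices.

### 6.1 Local resampling

Put $d=n^{0.05}$ and $\mathcal N=\mathcal N_d(G)$. A 3-graph is *tame* if every pair lies in at most $\log^2n$ edges and has at most $\log^2n$ cherries on it. By (1), $G$ is tame with probability $1-n^{-\omega(1)}$. Let $\mathcal R$ be the event that $G$ is tame and $3d$-rigid. It holds whp.

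Fix $W\subseteq V$ with $|W|\le\log n$. Obtain $G^W$ from $G$ by deleting

- all edges with at least two vertices in $W$, and
- all edges $xyz$ with $x\in W$, $y,z\notin W$ and $|N(yz)\cap W|\ge2$.

If $G$ is tame, then at most $3|W|^2\log^2n\le d$ edges are deleted. In that case, for every $r$,
$$\mathcal N_r(G)\subseteq\mathcal N_{r+d}(G^W),\qquad\mathcal N_r(G^W)\subseteq\mathcal N_{r+d}(G). \tag{11}$$

Call $G^W$ *regular* if it is tame and $2d$-rigid. In that case, let $S_1,S_2,S_3$ be the classes of its $2d$-core, ordered by least element, and put $S_i'=S_i\setminus W$. A cut *extends* a map $\phi:W\to[3]$ if its parts can be ordered so that $S_i'\cup\phi^{-1}(i)\subseteq A_i$ for each $i$.

By (11), on $\mathcal R$ the 3-graph $G^W$ is regular, and the $d$-core of $G$ contains $S_1,S_2,S_3$ class by class. In particular, every cut in $\mathcal N$ then extends some $\phi$.

Let $\mathcal G_W$ be the event that $G^W$ is tame and $4d$-rigid and that $W\subseteq S_1\cup S_2\cup S_3$. This event is determined by $G^W$. By (11), it holds whenever $G$ is tame and $5d$-rigid with $W$ inside its $5d$-core, and the two cores then partition $W$ in the same way. By Lemma 9 and symmetry,
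$$\mathbb P(\mathcal G_W)=1-O(n^{-1/40})\quad\text{if }|W|=O(1). \tag{12}$$
Also by (11), if $\mathcal G_W$ holds and $G$ is tame, then $\mathcal R$ holds.

**The conditional distribution.** Condition on a regular value of $G^W$. Call a pair outside $W$ *free* if it has no neighbour in $W$ in $G^W$. All but $O(n\log^3n)$ pairs are free. The 3-graph $G$ is recovered from $G^W$ by the following independent *trials*.

- Each triple with at least two vertices in $W$ is added with probability $p$.
- Each free pair $yz$ receives a set $N(yz)\cap W$. This is a $p$-random subset of $W$ conditioned not to have size one. A given set $U$ with $|U|\ge2$ has probability $(1+O(p|W|))p^{|U|}$.

A trial *succeeds* if it adds at least one edge. Each trial succeeds with probability at most $p$.

Call an event $\mathcal A$ *monotone* if it is preserved when a success is changed to a failure. Consider specified successful outcomes of one or two distinct trials, with joint probability $a$. The probability of a monotone $\mathcal A$ given these outcomes is at most its probability given that these trials fail, which is at most $\mathbb P(\mathcal A)/(1-p)^2$. Hence
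$$\mathbb P(\text{the specified outcomes occur}\mid\mathcal A)\le2a. \tag{13}$$

Fix $\phi:W\to[3]$. For a pair $f=uv\subseteq W$, define $Z_f$ as follows, where $\{i,j,k\}=[3]$.

- If $\phi(u)=\phi(v)=i$, then $Z_f$ counts the pairs $yz$ with $y\in S_j'$, $z\in S_k'$ and $N(yz)\cap W=\{u,v\}$. Its conditional mean is $\lambda^2+o(1)$.
- If $\phi(u)=i$ and $\phi(v)=j$, then $Z_f$ counts the vertices $z\in S_k'$ with $uvz\in G$. Its conditional mean is $\lambda+o(1)$.

Every cut $\Pi$ extending $\phi$ satisfies $\omega_\Pi(f)\ge Z_f$. Each successful trial contributes to at most one $Z_f$. So a sum of distinct variables $Z_f$ is a sum of independent indicators. Triples inside $W$ contribute to no $Z_f$. For a triple $e\subseteq W$, put $Z_e=\sum_{f\subset e}Z_f$. All estimates below are uniform over regular values of $G^W$.

A *marked triple* is a triple $uvw$ with a distinguished pair $uv$. A map $\phi$ is *proper* for it if $\phi(u)=\phi(v)\ne\phi(w)$.

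**Lemma 10.** *Fix $k$. Let $e_1,\dots,e_k$ be vertex-disjoint marked triples with union $W$, and let $\phi$ be proper for all of them. Condition on a regular $G^W$, on $e_1,\dots,e_k\in G$, and on a monotone event determined by the other trials. Then, with probability $1-O(n^{-0.09})$,*
$$c_\Pi(e_i)=Z_{e_i}\quad\text{for all }i\text{ and all cuts }\Pi\text{ extending }\phi.$$

*Proof.* Put $S'=S_1'\cup S_2'\cup S_3'$. The equalities hold unless one of the following occurs.

1. An edge other than $e_1,\dots,e_k$ has two vertices in $W$ and its third vertex outside $S'$.
2. A free pair succeeds, and it has either a vertex outside $S'$ or at least three neighbours in $W$.
3. There is a cherry on a marked pair whose hinge meets $W$.

By (13), these have total conditional probability
$$O(n^{0.9}p+n^{1.9}p^2+n^2p^3+np^2)=O(n^{-0.09}).\qquad∎$$

### 6.2 Moments

Write $(X)_k=X(X-1)\cdots(X-k+1)$.

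**Lemma 11.** *For fixed $k\ge1$ and $j\in\{0,1\}$,*
$$\mathbb E\big[(X_j)_k\mathbf 1_{\mathcal R}\big]=(1+o(1))\mu_j^k+O\Big(e^{-\lambda}\sum_{q=1}^{k-1}\mu^q\Big).$$

*Proof.* Consider distinct triples $e_i=u_iv_iw_i$ for $1\le i\le k$, with marked pairs $u_iv_i$ and union $W$. Let $\mathcal E$ be the event that $\mathcal R$ holds and each $e_i$ belongs to $E_j$ with internal pair $u_iv_i$. We sum $\mathbb P(\mathcal E)$ over all such sequences.

On $\mathcal E$, the 3-graph $G^W$ is regular, all $e_i$ are edges, and for some proper $\phi$ the monotone event
$$\mathcal A_\phi=\{Z_{e_i}\le j\text{ for all }i\}$$
holds.

*Vertex-disjoint sequences.* Put $\Lambda=\lambda^2+2\lambda$ and $\pi_j=(1+\Lambda)^je^{-\Lambda}$. Condition on a regular $G^W$ and fix a proper $\phi$. Each $Z_{e_i}$ has mean $\Lambda+o(1)$, and each trial succeeds with probability at most $p$. So all $Z_{e_i}$ vanish with probability $(1+o(1))e^{-k\Lambda}$.

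More generally, let $I\subseteq[k]$. Summing over the choices of distinct contributing trials, the probability that $Z_{e_i}=\mathbf 1[i\in I]$ for all $i$ is $(1+o(1))\Lambda^{|I|}e^{-k\Lambda}$. Therefore
$$\mathbb P(e_1,\dots,e_k\in G,\ \mathcal A_\phi\mid G^W)=(1+o(1))(p\pi_j)^k. \tag{14}$$

There are $O(1)$ maps $\phi$. By (12) and (14), the values of $G^W$ outside $\mathcal G_W$ contribute $o((p\pi_j)^k)$ to $\mathbb P(\mathcal E)$.

On $\mathcal G_W$, the only relevant map $\phi$ is the one given by $S_1,S_2,S_3$. By symmetry applied to the $5d$-core of $G$, the probability that $\mathcal G_W$ holds and this map is proper is $(2/9)^k+o(1)$. In that case the event in (14) is necessary for $\mathcal E$. It is also sufficient, provided that $G$ is tame and the conclusion of Lemma 10 holds. The probability that $G$ is not tame is negligible, since $p\pi_j\ge n^{-O(1)}$. Thus
$$\mathbb P(\mathcal E)=(1+o(1))(2p\pi_j/9)^k.$$

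There are $(1+o(1))(n^3/2)^k$ vertex-disjoint sequences, and $n^3p\pi_j/9=\mu_j$. So they contribute $(1+o(1))\mu_j^k$.

*Other sequences.* Suppose there are $q$ distinct marked pairs, and $r$ distinct pairs of the form $u_iw_i$ or $v_iw_i$. For proper $\phi$, the event $\mathcal A_\phi$ forces the sum of $Z_f$ over these $q+r$ pairs to be at most $k$. Applying (2) with $x=(\lambda+1)^{-2}$ gives
$$\mathbb P(\mathcal E)=O\big(p^k(\lambda+1)^{2k}e^{-q\lambda^2-r\lambda}\big).$$

We always have $|W|\le2q+k$. The sequences with $|W|<2q+k$ contribute at most $n^{-1+o(1)}\mu^q$. If $|W|=2q+k$ and the triples are not vertex-disjoint, then $q<k$ and $r=2k$. These sequences contribute
$$O\big((\lambda+1)^{3k}e^{-2(k-q)\lambda}\mu^q\big)=O(e^{-\lambda}\mu^q).$$
Both contributions fit within the stated error terms. ∎

**Corollary 12.** *Let $j\in\{0,1\}$. If $\mu_j\to\infty$, then whp $X_j>0$. If $\mu_j\to m<\infty$, then $X_j$ converges in distribution to a Poisson variable with mean $m$.*

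*Proof.* Whp $X_j=X_j\mathbf 1_{\mathcal R}$. In the first case, use Lemma 11 with $k=1,2$ and Chebyshev's inequality. In the second case $\lambda\to\infty$, so the $k$th factorial moment of $X_j\mathbf 1_{\mathcal R}$ tends to $m^k$ for every $k$. ∎

## 7. The exact structure of extremal subgraphs

In this section, assume in addition that $\mu=O(1)$. Then $\lambda^2\ge(2-o(1))\log n$, so Section 4 applies, and $D=o(\log n)$. We show that the edges of $E_1$ are the only obstructions.

**Proposition 13.** *Whp the following hold.*

(a) $\mathrm{ex}(G)-t(G)=X_0$.

(b) *If $H$ is extremal and $\Pi$ maximises $|H[\Pi]|$, then $\Pi$ is a maximum cut of $G$ and $E_0\subseteq H\setminus K(\Pi)\subseteq E_1$.*

(c) *Every extremal subgraph is tripartite if and only if $X_1=0$.*

### 7.1 Low pairs

A pair $f$ is *$\Pi$-low* if it is internal and $\omega_\Pi(f)\le\eta\lambda^2$. Let $\Gamma(f)$ be the union of $f$ and the vertex sets of all copies of $F_5$ in $G$ that contain both vertices of $f$.

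**Lemma 14.** *Whp the following hold for every $\Pi\in\mathcal N$.*

(i) *Every edge of $G$ containing a $\Pi$-low pair lies inside the $d$-core of $G$.*

(ii) *If $f$ and $f'$ are distinct $\Pi$-low pairs, then $\Gamma(f)\cap\Gamma(f')=\emptyset$.*

*Proof.* Let $|W|=O(1)$. Let $E$ be a set of triples in $W$, and let $P$ be a set of $q$ pairs in $W$. If all pairs of $P$ are low for a cut extending $\phi$, then $\sum_{f\in P}Z_f\le q\eta\lambda^2$. This sum has mean $q\lambda^2+o(1)$. Applying (2) with $x=\gamma$ and summing over $\phi$ gives
$$\mathbb P\big(\mathcal R,\ E\subseteq G,\ \text{some }\Pi\in\mathcal N\text{ makes all of }P\text{ low}\ \big|\ G^W\big)=O\big(p^{|E|}n^{-1.99q}\big). \tag{15}$$

(i) Take $W$ to be the edge in question. On $\mathcal R$, if $W$ is not inside the $d$-core, then $\mathcal G_W$ fails. By (12) and (15), the probability that $\mathcal R$ holds and (i) fails is $O(n^3p\cdot n^{-1.99}\cdot n^{-1/40})=o(1)$.

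(ii) Suppose that $\Gamma(f)$ meets $\Gamma(f')$. Then $G$ has subgraphs $F$ and $F'$ sharing a vertex, where $F$ is either the edgeless 3-graph on $f$ or a copy of $F_5$ whose vertex set contains $f$, and likewise for $F'$ and $f'$.

Each of $F$ and $F'$ has two more vertices than edges. Their intersection has at least one more vertex than edges, as does every subgraph of $F_5$ with a vertex. So their union has $a$ vertices and at least $a-3$ edges, for some $a\le9$. Apply (15) with $W$ the vertex set of the union. The total probability is at most $n^{3+o(1)}n^{-3.98}=o(1)$. ∎

### 7.2 Several edges on one pair

A *book* for $\Pi$ is a nonempty set $T$ of bent edges of $G$ with the same internal pair. Let $\tau_\Pi(T)$ be the least size of a subset of $G[\Pi]$ meeting every copy of $F_5$ that has one edge in $T$ and two in $G[\Pi]$. By (10),
$$\tau_\Pi(T)\le\sum_{e\in T}c_\Pi(e). \tag{16}$$

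**Lemma 15.** *Whp the following holds. If $\Pi\in\mathcal N$ and $T$ is a book for $\Pi$ with $\tau_\Pi(T)\le|T|$, then $T$ consists of a single edge $e$. This edge lies inside the $d$-core of $G$, and*
$$c_{\Pi'}(e)=\tau_\Pi(T)\quad\text{for every }\Pi'\in\mathcal N.$$

*Proof.* **Step 1: most split pairs are covered.** We claim that whp
$$\text{every vertex lies in at most }ne^{-\lambda/2}\text{ split pairs }f\text{ of }\Pi_0\text{ with }\omega_{\Pi_0}(f)=0. \tag{17}$$
Fix a balanced cut $\Pi$ and a vertex $x$, say in $A_1$. The number of $z\in A_2$ with $\omega_\Pi(xz)=0$ is binomial with mean at most $ne^{-(1-\gamma)\lambda}$. The same holds for $A_3$. By (1) and a union bound over $x$, the analogue of (17) for $\Pi$ fails with probability $o(1)$, uniformly in $\Pi$.

This failure event is decreasing and is determined by $G[\Pi]$. Apply Lemma 5 with $Q=\emptyset$ and with $\mathcal C$ the family of balanced cuts. Whp $\Pi^*=\Pi_0$, by Lemma 4. This proves (17).

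**Step 2: reduction to a local event.** Assume $\mathcal R$, (P1), (17) and Lemma 14(i). Let $T=\{uvw_1,\dots,uvw_k\}$ be a book for $\Pi\in\mathcal N$, with internal pair $uv$ and $\tau_\Pi(T)\le k$. Then $k\le D$. The cherries on $uv$ that avoid $w_1$ show that $\tau_\Pi(T)\ge\omega_\Pi(uv)-D$. So $uv$ is $\Pi$-low.

It follows that $W=\{u,v,w_1,\dots,w_k\}$ lies inside the $d$-core. Hence all cuts in $\mathcal N$, including $\Pi_0$, extend one map $\phi:W\to[3]$. For notation, say $\phi(u)=\phi(v)=1$.

For $x\in\{u,v\}$, call $z\in S_2'\cup S_3'$ *$x$-covered* if $G^W$ has an edge $xyz$ meeting both $S_2'$ and $S_3'$. In that case fix such an edge $g_x(z)$, by a rule depending only on $G^W$ and $\phi$. Call $\phi$ *admissible* if it is proper for all $uvw_i$ and, for each $x\in\{u,v\}$, all but at most $2ne^{-\lambda/2}$ vertices of $S_2'\cup S_3'$ are $x$-covered. Admissibility depends only on $G^W$ and $\phi$.

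Our map $\phi$ is admissible by (17). Indeed, only $O(n^{0.9}\log^2n)$ edges containing $x$ are missing from $G^W$ or have another vertex outside $S_1'\cup S_2'\cup S_3'$.

**Step 3: the local estimate.** Now drop the assumptions of Step 2. Fix $k\le D$ and vertices $u,v,w_1,\dots,w_k$. Condition only on a regular $G^W$, and fix an admissible $\phi$.

For each $i$, let $z$ range over the class $S_l'$ with $l\notin\{\phi(u),\phi(w_i)\}$. If $z$ is $v$-covered, *assign* the triple $uw_iz$ to $g_v(z)$. If $z$ is $u$-covered, assign $vw_iz$ to $g_u(z)$. An assigned triple, the edge it is assigned to, and $uvw_i$ form a copy of $F_5$.

Call an edge of $G^W$ *active* if some triple assigned to it belongs to $G$. Put
$$Y=Z_{uv}+(\text{the number of active edges}).$$
Take the cherries counted by $Z_{uv}$, and pair each active edge with one of its assigned triples in $G$. This gives $Y$ disjoint pairs of edges. All these edges cross every cut extending $\phi$, and each pair forms a copy of $F_5$ with a member of $T$. So if $T\subseteq G$, then
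$$\tau_\Pi(T)\ge Y\quad\text{for every }\Pi\text{ extending }\phi. \tag{18}$$

There are at least $2k(n/3-3ne^{-\lambda/2})$ assigned triples. Each is assigned to one edge, and each edge receives at most $k$ of them. An edge receiving $a$ triples is active with probability at least $(1-kp)ap$. Thus $Y$ is a sum of independent indicators, with mean at least $\lambda^2+2k\lambda-o(k)$. By (2) with $x=\lambda^{-2}$,
$$\mathbb P(T\subseteq G,\ Y\le k\mid G^W)\le p^k(3\lambda^2)^ke^{-\lambda^2-2k\lambda}.$$

Sum over at most $n^{k+2}$ choices of vertices and at most $3\cdot2^k$ maps. The expected number of choices with $G^W$ regular, $\phi$ admissible, $T\subseteq G$ and $Y\le k$ is at most
$$3n^2e^{-\lambda^2}\big(18\lambda^3e^{-2\lambda}\big)^k. \tag{19}$$
The sum of (19) over $k\ge2$ is $O(\mu\lambda^5e^{-2\lambda})=o(1)$. So whp only $k=1$ occurs.

**Step 4: single edges.** Let $T=\{e\}$. Then (19) is $O(\lambda^2\mu)$. We have $Y=Z_e$ unless an unassigned triple contributes to $Z_e$, and there are $O(ne^{-\lambda/2})$ triples that could do so.

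The event $\{Y\le1\}$ is monotone. Condition on it and on $e\in G$. By (13) and Lemma 10, with probability $1-O(\lambda e^{-\lambda/2})$ we have
$$Y=Z_e=c_{\Pi'}(e)\quad\text{for every }\Pi'\text{ extending }\phi.$$
The expected number of exceptions is therefore $O(\mu\lambda^3e^{-\lambda/2})=o(1)$. When there are no exceptions, (16) and (18) give $Y\le\tau_\Pi(T)\le c_\Pi(e)=Y$. This completes the proof. ∎

### 7.3 Proof of Proposition 13

Whp every set of $a\le n^{0.04}$ vertices spans at most $1.2a$ edges of $G$, because
$$\sum_{1\le a\le n^{0.04}}n^a(a^3p)^{1.2a}=o(1).$$
Assume this, together with $\mathcal R$, (P1) and the conclusions of Proposition 7 and Lemmas 14 and 15. The rest of the proof is deterministic.

**The lower bound.** By (16) and Lemma 15, no two edges of $E_0$ have the same internal pair. Their internal pairs are $\Pi_0$-low, so by Lemma 14(ii) no copy of $F_5$ in $G$ contains two of them. By (10), $G[\Pi_0]\cup E_0$ is therefore $F_5$-free. Thus
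$$\mathrm{ex}(G)-t(G)\ge X_0. \tag{20}$$

**The upper bound.** Let $H,\Pi,B,M,J$ be as in Section 4. Proposition 7 gives $|B|\le n^{0.02}$, so $\Pi\in\mathcal N$ by (3).

Let $J_1$ be the set of pairs of $J$ that are not $\Pi$-low, and let $U$ be their union. Let $J_0$ be the set of $\Pi$-low pairs $f\in J$ with $\Gamma(f)\cap U=\emptyset$. By Lemma 14(ii),
$$|J\setminus J_0|\le|J_1|+|U|\le3|J_1|. \tag{21}$$

We first show that
$$\text{at least }(\eta\lambda^2-37D)|J_1|\text{ edges of }M\text{ meet }U. \tag{22}$$
Call a $J_1$-cherry in $G$ *clean* if its hinge avoids $U$ and is the hinge of no other $J_1$-cherry in $G$. Clean cherries are pairwise edge-disjoint.

Let $F$ be the set of edges in the remaining $J_1$-cherries of $G$, and let $U'$ be the set of vertices outside $U$ that they cover. These cherries are of two kinds.

- The hinge avoids $U$. Then it lies in at least three edges of $F$, each with exactly one vertex in $U$.
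- The hinge meets $U$. Then the cherry has at most one vertex outside $U$. That vertex lies in both edges of the cherry, and each of these has two vertices in $U$.

It follows that $|U'|\le\frac23|F|$. Tameness gives $|U\cup U'|\le2|J_1|(1+\log^2n)\le n^{0.04}$. Hence $|F|\le1.2(|U|+\frac23|F|)$, and so $|F|\le6|U|\le12|J_1|$.

Each edge lies in at most $3D$ cherries of $G$, so at most $36D|J_1|$ of the $J_1$-cherries are not clean. There are at least $\eta\lambda^2|J_1|$ $J_1$-cherries in $G[\Pi]$. Discard those that are not clean. For each $uv\in J_1$, also discard the at most $D$ cherries on $uv$ whose hinge contains $w(uv)$. Now (4) gives (22).

Next let $f=uv\in J_0$, and let $T_f$ be the set of edges of $B$ containing $f$. Suppose some $uvw\in T_f$ lies inside one part. Then $uw\in J$. This pair is not low, by Lemma 14(ii), and it is not in $J_1$, because $u\notin U$. This is a contradiction, so $T_f$ is a book.

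Since $H$ is $F_5$-free, $M$ has at least $\tau_\Pi(T_f)$ edges inside $\Gamma(f)$. The sets $\Gamma(f)$ for $f\in J_0$ are disjoint from each other and from $U$. By (21) and (P1), at most $3D|J_1|$ edges of $B$ lie in none of the books $T_f$. Combining these facts with (3) and (22) gives
$$\mathrm{ex}(G)-t(G)\le\sum_{f\in J_0}\big(|T_f|-\tau_\Pi(T_f)\big)-(\eta\lambda^2-40D)|J_1|-\mathrm{def}(\Pi). \tag{23}$$

By Lemma 15, each term of the sum is negative unless $T_f=\{e\}$ with $e\in E_1$, and a nonnegative term equals $1-c_{\Pi_0}(e)$. Also $\eta\lambda^2-40D>0$. So the right side of (23) is at most $X_0$. Together with (20), this proves (a).

The right side of (23) must therefore equal $X_0$. This forces $J_1=\emptyset$, $\mathrm{def}(\Pi)=0$ and $E_0\subseteq B\subseteq E_1$, which proves (b).

**Part (c).** If $X_1=0$, then every extremal subgraph is tripartite, by (b). If $X_0>0$, then none is, by (a).

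Finally, suppose that $X_0=0$ and $e\in E_1$. By (10), adding $e$ to $G[\Pi_0]$ and deleting at most one other edge gives an $F_5$-free subgraph $H'$. It has at least $t(G)=\mathrm{ex}(G)$ edges, so it is extremal. If $H'$ were tripartite, then $e$ would cross a maximum cut of $G$. But $e$ lies inside the $d$-core by Lemma 14(i), so it is bent in every maximum cut. Hence $H'$ is not tripartite. ∎

## 8. Proof of Theorem 1

Some extremal subgraph is tripartite exactly when $\mathrm{ex}(G)=t(G)$. By passing to subsequences, we may assume that $\lambda$, $\mu_0$ and $\mu_1$ converge in $[0,\infty]$, and that one of the following cases holds.

**Case 1: $\lambda^2\ge3\log n$.** Here $\mu_0,\mu_1\to0$. By Proposition 7, whp every extremal subgraph is tripartite.

**Case 2: $\lambda\to0$.** Since $p\ge400/n^2$, we have $\mu\to\infty$. The expected number of copies of $F_5$ is $O(n^5p^3)=o(pn^3)$. Deleting one edge from each copy shows that whp $\mathrm{ex}(G)\ge(1/6-o(1))pn^3$. By Lemma 4, whp $t(G)\le(1/27+1/10)pn^3$. So whp no extremal subgraph is tripartite.

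**Case 3: $\lambda$ is bounded away from zero, $\lambda^2<3\log n$ and $\mu\to\infty$.** By Corollary 12, whp $X_0>0$. Then $\mathrm{ex}(G)>t(G)$ by (10), so no extremal subgraph is tripartite.

**Case 4: $\lambda$ is bounded away from zero, $\lambda^2<3\log n$ and $\mu\to m<\infty$.** By Proposition 13(a) and Corollary 12, $\mathrm{ex}(G)-t(G)$ is asymptotically Poisson with mean $m$. This gives (b) and (c). By Proposition 13(c) and Corollary 12, the probability that every extremal subgraph is tripartite is
$$\mathbb P(X_1=0)+o(1)=\exp\big(-(\lambda+1)^2\mu\big)+o(1).$$
This gives (a) and completes the proof. ∎
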